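\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Jj}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}

\title{Stars of $(-3)$-curves and twisted Kodaira-Spencer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naie and Reider proved that $H^1(X,\Theta_X(-K_X))=0$ for a minimal surface of general type with $c_2/K_X^2<5/6$ and no $(-2)$- or $(-3)$-curves. They asked whether the hypothesis on $(-3)$-curves is needed. We show that it is, and that $5/6$ is optimal. Outside finitely many families, we replace their criterion by a necessary and sufficient one: the group vanishes exactly when $X$ contains no $(-2)$-curve and neither of two explicit configurations of $(-3)$-curves.

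We also show that on every minimal surface of general type, $H^1(X,\Theta_X(-mK_X))$ is spanned by the classes of the $(-2)$-curves for $m\geq11$. The bound $11$ is optimal.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth minimal complex surface of general type, with tangent bundle $\Theta_X$ and canonical divisor $K$. The elements of $H^1(\Theta_X(-mK))$, $m\geq1$, are the twisted Kodaira-Spencer classes of Naie and Reider \cite{NR}. Each $(-2)$-curve produces one for every $m$. The main theorem of \cite{NR} states that $H^1(\Theta_X(-K))=0$ if $c_2/K^2<5/6$ and $X$ has neither $(-2)$-curves nor $(-3)$-curves. Whether $(-3)$-curves can really obstruct the vanishing is left open there.

They can, through the following configurations. Call a reduced curve $S\subset X$ \emph{star-shaped} if its components are $(-3)$-curves which all pass through a point $p$, meet nowhere else, and are
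\begin{itemize}
\item either two curves with intersection number $3$,
\item or four pairwise transversal curves.
\end{itemize}
Then $S\cdot C=0$ for each component $C$. Call $S$ a \emph{star} if moreover $\mm\otimes\Oo_S(S)\cong\mm$, where $\mm\subset\Oo_S$ is the ideal of $p$. This condition is automatic when $S$ is a fibre of a fibration, necessarily of genus $2$ or $3$. Every star defines a non-zero class in $H^1(\Theta_X(-K))$, unique up to a scalar.

\begin{thm}\label{main}
Let $X$ be a smooth minimal complex surface of general type with $c_2/K^2<5/6$. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $K^2>160$;
\item[(b)] $c_2/K^2\leq4/7$;
\item[(c)] $X$ contains at most four $(-3)$-curves.
\end{enumerate}
Then $H^1(\Theta_X(-K))=0$ if and only if $X$ contains neither a $(-2)$-curve nor a star.

If $X$ has no $(-2)$-curve, this group is spanned by the classes of the stars, and in case (a) its dimension is the number of stars.
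\end{thm}

Case (c) contains the theorem of Naie and Reider. Case (b) includes all surfaces of non-negative topological index. Stars do occur in the range of the theorem, and that range cannot be enlarged.

\begin{pro}\label{examples}
(i) For every $\gamma\geq2$ there is a surface with $K$ ample, $K^2=16\gamma-4$ and $c_2=8\gamma+28$ which contains exactly four stars. It has $H^1(\Theta_X(-K))\neq0$, and $c_2/K^2<5/6$ once $\gamma\geq6$.

(ii) There are surfaces with $c_2/K^2=5/6$, with $K^2$ arbitrarily large and without rational curves, such that $H^1(\Theta_X(-K))\neq0$.
\end{pro}

The proof of Theorem~\ref{main} starts from the construction of \cite{NR} (see also \cite{R}). A non-zero class gives a decomposition $K=L+E$ and a twisted vector field along $E$, and the components of $E$ fall into two types according to whether the field is tangent to them. In place of the Zariski decompositions of \cite{NR}, we use an integral modification $K=M+W$ with $W$ nef. If $W^2=0$, then $E$ is a union of stars. If $W^2>0$, we classify the $(-3)$-curves orthogonal to $W$ by means of the Camacho-Sad formula. A discharging argument on the components of $W$ then contradicts the Hodge index theorem.

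Stars play no role in higher degrees.

\begin{thm}\label{higher}
Let $X$ be a smooth minimal complex surface of general type and let $m\geq2$. The classes of the $(-2)$-curves form a basis of $H^1(\Theta_X(-mK))$ if
\[
\frac{c_2}{K^2}<\frac{m^2+m+1}{4}\qquad\text{or}\qquad m\geq11.
\]
There is a surface with $K$ ample and $H^1(\Theta_X(-10K))\neq0$.
\end{thm}

The statement for $m\gg0$ is proposed in the introduction of \cite{NR}, where a criterion for $m\geq4$ is also announced. Without an explicit bound it follows from \cite{BW} and Serre vanishing. General effective vanishing theorems for stable sheaves are in \cite{Sun}. Theorem~\ref{higher} also improves \cite[Corollary 4.4]{NR} for $m\geq2$. It replaces $5/6$ by at least $7/4$, and it needs no hypothesis on $(-3)$-curves or on $|K|$.

Some questions remain. We have not proved the criterion of Theorem~\ref{main} when (a), (b) and (c) all fail. Such surfaces have $K^2\leq160$, so they form finitely many families, and a counterexample must contain one of the configurations of Lemma~\ref{forbidden}. For $m=1$ we do not compute the dimension when $(-2)$-curves are present. We do not claim that the constant $(m^2+m+1)/4$ is optimal.

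In \S2 we construct the classes of the stars and prove Proposition~\ref{examples}. The components of $E$ are analysed in \S3. Theorems \ref{main} and \ref{higher} are proved in \S4 and \S5.

\paragraph{Notation and conventions.}
A $(-n)$-curve is a smooth rational curve of self-intersection $-n$. For an irreducible curve $C$ we put $k_C=K\cdot C$. Adjunction gives $-C^2\leq k_C+2$ and $C^2\equiv k_C\pmod 2$. The positive cone consists of the classes $P$ with $P^2>0$ and $P\cdot K>0$. The numbering of \cite{NR} is that of its arXiv version.

\section{Stars and the non-vanishing of $H^1(X,\Theta_X(-K))$}

For an effective divisor $E$, consider the coboundary map
\[
\partial_E:H^0\big(\Theta_X(E-mK)|_E\big)\longrightarrow H^1(\Theta_X(-mK)).
\]
Its kernel comes from $H^0(\Theta_X(E-mK))=\operatorname{Hom}(\Oo_X((m+1)K-E),\Omega_X)$. By Miyaoka's generic semipositivity theorem \cite{Mi2}, a subsheaf $\Oo_X(G)\subset\Omega_X$ satisfies $G\cdot H\leq K\cdot H$ for every nef $H$. So $\partial_E$ is injective whenever some nef $H$ has $E\cdot H=0<K\cdot H$.

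For a $(-2)$-curve $C$, the bundle $\Theta_X(C-mK)|_C=\Oo\oplus\Oo(-4)$ has one section, whose image is the class of $C$ \cite[Remark 2.5]{NR}. Taking for $E$ the sum of all $(-2)$-curves and $H=K$, we see that these classes are linearly independent.

\begin{lem}\label{star}
If $S$ is star-shaped, then $h^0(\Theta_X(S-K)|_S)\leq1$, with equality if and only if $S$ is a star. The classes obtained by applying $\partial$ to pairwise disjoint stars are linearly independent.
\end{lem}

\begin{proof}
We first identify $S$. If it has two components, it is isomorphic to $\{x_1^2=x_0^6\}\subset\PP(1,3,1)$, because $\operatorname{Aut}\PP^1$ is transitive on $2$-jets of local coordinates.

If it has four components $C_i$, then $h^0(\omega_S)=3$ and $\omega_{S-C_i}$ is trivial. So the sections of $\omega_S$ vanishing on $C_i$ form a one-dimensional space, whose generator vanishes on no other component. Hence $|\omega_S|$ maps the $C_i$ isomorphically onto four distinct concurrent lines in $\PP^2$. Source and image have arithmetic genus $3$, so this map is an embedding.

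In both cases $S$ is a cone with vertex $p=(0:0:1)$, and $\omega_S=\Oo_S(1)$. The derivation $\partial/\partial x_2$ defines a map $\Omega_S\to\omega_S^{-1}$ with torsion kernel and image $\mm\otimes\omega_S^{-1}$. Thus $\Theta_S=\mathcal Hom(\mm,\omega_S)$.

A section of $\Theta_X(S-K)|_S$ is tangent to $S$, since $\Oo_C(C+S-K)$ has degree $-4$ on each component $C$. As $K|_S=\omega_S(-S)$, we get
\[
H^0(\Theta_X(S-K)|_S)=\operatorname{Hom}(\mm,\Oo_S(2S)).
\]
The point $p$ is a Gorenstein singularity. Therefore $\mathcal Hom(\mm,\Oo_S)=\mathcal End(\mm)$ is the structure sheaf of a partial normalization $S'$, and $\Oo_{S'}/\Oo_S$ has length one. The curve $S'$ is reduced, and it is connected because $p$ is not a node. The bundle $\Oo_{S'}(2S)$ has degree zero on each component. So it has at most one section, and it has one exactly when it is trivial. Since $S'$ is a tree of rational curves through one point, $\operatorname{Pic}^0(S')$ is a vector group. The condition is therefore that $\Oo_{S'}(S)$ be trivial, which is equivalent to $\mm\otimes\Oo_S(S)\cong\mm$.

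For the last assertion, take for both $E$ and $H$ the sum of the stars.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
(i) On a curve $B$ of genus $\gamma$, choose a line bundle $\mathcal A$ of degree $1$ and a section $\tau$ of $\mathcal A^4$ with four simple zeros. Let
\[
X=\{x_0^4+x_1^4=\tau x_2^4\}\subset\PP(\Oo\oplus\Oo\oplus\mathcal A),
\]
where $x_0,x_1$ are sections of $\Oo(1)$ and $x_2$ is a section of $\Oo(1)\otimes\mathcal A^{-1}$. The surface $X$ is smooth, and $\Oo_X(K)=\Oo_X(1)\otimes\mathcal A\otimes\omega_B$ is ample. We find $K^2=16\gamma-4$.

There are four singular fibres, each made of four concurrent lines, so $c_2=8(\gamma-1)+4\cdot9$. These fibres are stars. There are no others, since rational curves lie in fibres. Lemma~\ref{star} gives the non-vanishing.

(ii) Let $Y$ be a smooth compact ball quotient, so that $K_Y^2=3c_2(Y)\geq9$. The system $|2K_Y|$ is base point free \cite{BHPV}. Let $\pi:X\to Y$ be the double cover defined by $K_Y$ and a smooth bicanonical curve, and let $R$ be its ramification curve. Then $K=2\pi^*K_Y=2R$, and
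\[
K^2=8K_Y^2,\qquad c_2(X)=2c_2(Y)+6K_Y^2=\tfrac{20}3K_Y^2.
\]
In the sequence $0\to\Theta_X(-K)\to\pi^*\Theta_Y(-K)\to\Oo_R\to0$, the middle term has no sections. Hence $H^1(\Theta_X(-K))\neq0$. Neither $Y$ nor $X$ contains a rational curve, and \'etale covers of $Y$ make $K^2$ arbitrarily large.
\end{proof}

\section{The components of $E$}

In this section $K$ is ample and $D=mK$. A non-zero class $\xi\in H^1(\Theta_X(-D))$ is a non-split extension
\begin{equation}\label{ext}
0\to\Oo_X(-D)\to\Tt\to\Omega_X\to0.
\end{equation}
We assume given an epimorphism $\Tt\to\Jj_Z(-L)$, with $Z$ finite, such that
\begin{equation}\label{setup}
L\cdot K>0,\qquad 4L^2>D^2,
\end{equation}
and whose restriction to $\Oo_X(-D)$ is the equation $e$ of a non-zero effective divisor $E\sim D-L$.

For $m=1$ and $c_2/K^2<5/6$, these data are provided by \cite[Lemma 2.1 and proof of Lemma 2.2]{NR}. That result, which rests on \cite{Bog} and \cite[Remark 4.18]{Mi1}, also gives
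\begin{equation}\label{NR}
L^2\geq\tfrac32(K^2-c_2)+\tfrac32\deg Z,\qquad\text{hence}\qquad 4L^2>K^2+6\deg Z.
\end{equation}

In a local splitting of \eqref{ext}, the epimorphism is a pair $(e,\tilde v)$, where $\tilde v$ is a holomorphic vector field defined up to a unit and modulo $e$. The fields $\tilde v$ glue to a section $v$ of $\Theta_X(-L)|_E$ with zero scheme $Z$, and $\xi=\pm\partial_Ev$.

As in \cite{NR}, a component of $E$ is of \emph{type I} if $v$ is tangent to it, and of \emph{type II} otherwise. Let $A$ be the reduced sum of the type II components, and put
\[
M=L-A,\qquad W=E+A,\qquad\text{so that}\qquad D=M+W.
\]
Write $W=\sum\mu_CC$ and $d_C=M\cdot C$. Note that $\mu_C\geq2$ for $C$ of type II.

\begin{lem}\label{typeII}
If $\Gamma$ is of type II, then $\nu_\Gamma:=-\Gamma^2>0$ and $d_\Gamma\leq-(A-\Gamma)\cdot\Gamma\leq0$. The class $M$ lies in the positive cone, and $M^2\geq L^2+\sum_\Gamma\nu_\Gamma$.
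\end{lem}

\begin{proof}
The first part follows \cite[Lemma 3.2]{NR}. The normal component of $v$ is a non-zero section of $\Oo_\Gamma(\Gamma-L)$, so $L\cdot\Gamma\leq\Gamma^2$. If $\Gamma^2\geq0$, the Hodge index theorem gives $\Gamma^2\geq L^2>D^2/4$. Then $D\cdot\Gamma$ and $D\cdot L$ both exceed $D^2/2$, contradicting $D\cdot(L+E)=D^2$. So $L\cdot\Gamma\leq\Gamma^2<0$. The other assertions follow by expanding $M\cdot\Gamma$, $M^2$ and $M\cdot L$.
\end{proof}

\begin{lem}\label{typeI}
Let $C$ be of type I, with normalization $\widetilde C$. Then $v$ induces a non-zero map $\Oo_{\widetilde C}(L)\to\Theta_{\widetilde C}$. The singular points of the reduced union of the type I components lie in $Z$, and this map vanishes at all points above them. If $n_C$ is the degree of its divisor of zeros, then
\begin{equation}\label{dC}
d_C=2-2g(\widetilde C)-n_C-A\cdot C.
\end{equation}
Let $f$ be a local equation of $C$, and write $\tilde v=h(t)\partial_t$ on $\widetilde C$. If $\mu_C\geq2$, then
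\begin{equation}\label{CS}
C^2=\sum_{h(q)=0}\operatorname{Res}_q\frac{\tilde v(f)}{f}\,\frac{dt}{h}.
\end{equation}
\end{lem}

\begin{proof}
Every type I component is invariant under $\tilde v$. Through a point where $\tilde v\neq0$ there is only one invariant curve, and it is smooth. So $\tilde v$ vanishes at the singular points in question. On a branch through such a point, apply $h\partial_t$ to a function of minimal positive order. The result has at least the same order, so $h$ is regular and vanishes there. This proves \eqref{dC}.

Formula \eqref{CS} is the Camacho-Sad formula \cite{CS}, and its proof only needs $\tilde v$ modulo $f^2$. Indeed, if $f^2$ divides $e$, the forms in \eqref{CS} depend only on the choice of $f$. On overlaps they differ by $d\log(f_i/f_j)$. They thus define a meromorphic connection on $\Oo_{\widetilde C}(C)$, and the residue theorem applies.
\end{proof}

For the rest of this section $m=1$, so $W\cdot C=k_C-d_C$. A component of $W$ with $W\cdot C=0$ will be called a \emph{line}.

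\begin{lem}\label{lines}
Every component has $d_C\leq1$. Hence $W$ is nef, and the lines are the components with $k_C=d_C=1$.

If $d_C=1$ and $A\cdot C>0$, then $\mu_C=1$. In this case $C$ meets the rest of $W$ only once, transversally, in a type II component $\Gamma$ with $\mu_\Gamma=2k_C+1$.

Every line is a $(-3)$-curve. A line $C$ with $A\cdot C=0$ meets the rest of $W$ at a single point, which belongs to $Z$ and is called its \emph{vertex}.
\end{lem}

\begin{proof}
Suppose $d_C\geq2$. By Lemmas \ref{typeII} and \ref{typeI}, $d_C=2$ and $C$ is a smooth rational curve meeting no other component. Then $k_C-2=W\cdot C=-\mu_C(k_C+2)$, which is impossible.

If $d_C=1$, then $g(\widetilde C)=0$ and $n_C+A\cdot C=1$. When $A\cdot C=1$ we have $n_C=0$, so $C$ is smooth and meets no other type I component. Since $C^2\neq0$, \eqref{CS} forces $\mu_C=1$. The equality $W\cdot C=k_C-1$ then gives $\mu_\Gamma$.

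Let $C$ be a line with $A\cdot C=0$. The only zero on $\widetilde C$ is simple. If $p$ is its image, then $C$ is smooth off $p$, unibranch at $p$, and meets other components only at $p$. From $k_C=1$ and $W\cdot C=0$ we get $C^2\in\{-3,-1\}$.

Suppose $C^2=-1$. Then $p$ is an ordinary cusp, and $\mu_C=(W-\mu_CC)\cdot C\geq2$. Write $f=x_1^2-x_0^3$, $(x_0,x_1)=(t^2,t^3)$, and normalize $h=t+O(t^2)$. The linear part of $\tilde v(x_1)$ is $3x_1$, so the quadratic part of $\tilde v(f)$ is $6x_1^2$. Now \eqref{CS} gives $C^2=6$, a contradiction. Hence $C^2=-3$.
\end{proof}

\begin{lem}\label{vertices}
Let $p$ be a vertex and $Q$ the reduced sum of the lines through $p$. Let $R$ be the germ at $p$ of the rest of $W$, with its multiplicities. One of the following holds.
\begin{enumerate}
\item[(0)] $R=0$, and $Q$ is a star-shaped connected component of $W$, with multiplicities one.
\item[(1)] \emph{Simple vertex.} $Q$ is one line, of multiplicity $\mu$, and $R\cdot Q=3\mu$. If $\mu\geq2$, then $R$ is $3\mu$ times a smooth branch transversal to $Q$.
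\item[(2)] \emph{Nodal vertex.} $Q$ consists of two transversal lines. The germ $R$ is the sum of two smooth transversal branches, or twice a smooth branch, and is transversal to both lines.
\item[(3)] \emph{Tacnodal vertex.} $Q$ consists of two lines with intersection number $2$.
\item[(4)] \emph{Triple vertex.} $Q$ consists of three pairwise transversal lines.
\end{enumerate}
In (2)--(4) the lines have multiplicity one. In (3) and (4), $R$ is a smooth reduced branch transversal to them.
\end{lem}

\begin{proof}
All branches at $p$ are of type I, and each line $C$ through $p$ has $(W-\mu_CC)\cdot C=3\mu_C$.

Suppose $\mu_C\geq2$. By \eqref{CS}, the eigenvalues of $\tilde v$ at $p$ are proportional to $(1,-3)$. Such a field has exactly two invariant branches, which are smooth and transversal \cite{Br}. So the other branch has multiplicity $3\mu_C$. It is not a line, for otherwise the same argument would give $\mu_C=9\mu_C$. This is case (1).

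Otherwise all the lines have multiplicity one, and $(Q-C)\cdot C+R\cdot C=3$ for each of them. If $R=0$, three lines are excluded by parity, and we get (0). If $R\neq0$, then $(Q-C)\cdot C\leq2$, which leaves the possibilities for $Q$ in (1)--(4). In (3) and (4) we have $R\cdot C=1$.

In (2), $R\cdot C=2$ for both lines, so $R$ has multiplicity $2$ and is transversal to them. The linear part of $\tilde v$ is non-zero and has three eigendirections, so it is scalar. By Poincar\'e's linearization theorem \cite{Br}, $\tilde v$ is radial in suitable coordinates. Its invariant branches are therefore smooth and pairwise transversal.
\end{proof}

\section{The proof of Theorem~\ref{main}}

By \S2, a $(-2)$-curve or a star forces $H^1(\Theta_X(-K))\neq0$. So assume that $K$ is ample and take $\xi\neq0$. Put
\[
x=M^2,\qquad y=M\cdot W,\qquad w=W^2.
\]
Then $K^2=x+2y+w$, and $y>0$ by Lemmas \ref{typeII} and \ref{lines}. The main point is the following.

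\begin{pro}\label{key}
Under the hypotheses of Theorem~\ref{main}, $w=0$.
\end{pro}

Granting this, every component of $W$ is a line, and $A=0$. By Lemma~\ref{vertices}, $E$ is a disjoint union of star-shaped curves. The section $v$ is non-zero on each of them, so they are stars by Lemma~\ref{star}. Thus $\xi$ is a combination of their classes.

If two distinct stars $S,S'$ meet, then $(S+S')^2\geq2$ and $K\cdot(S+S')\leq8$, whence $K^2\leq32$. So in case (a) the stars are disjoint and their classes are independent. The theorem follows.

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose $w>0$. The Hodge index theorem excludes case (0) of Lemma~\ref{vertices}.

\medskip\noindent\emph{Step 1. Charges, blocks and claims.}
Fix real numbers $b\geq a\geq1$, to be chosen later, and write $[y',w']=bw'-ay'$. Give each component $C$ of $W$ the \emph{charge} $\mu_C[d_C,k_C-d_C]$. The total charge is $[y,w]$, and only lines have negative charge.

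We group the lines into \emph{blocks}. A vertex block consists of the lines through one vertex. A $\Gamma$-block consists of a type II component $\Gamma$ and the sum $B\neq0$ of the lines meeting it. By Lemma~\ref{lines}, $\mu_\Gamma=3$ in this case. Lines in different blocks are disjoint.

For a $\Gamma$-block, let $N$ be the number of its lines, and put $k=k_\Gamma$, $\nu=\nu_\Gamma$, $s=-d_\Gamma$ and $u=(W-3\Gamma-B)\cdot\Gamma$. Its charge is $[N-3s,3k+3s]$. Computing $W\cdot\Gamma$ gives
\begin{equation}\label{N}
N=k+s+3\nu-u.
\end{equation}
We say that the block has \emph{type $(k,u)$} if $s=0$ and $\nu=k+2$. In that case $\Gamma$ meets no other type II component.

Blocks will receive charge from the type I components which are not lines. They make the following \emph{claims}.
\begin{itemize}
\item A block of type $(k,u)$ makes $\Gamma\cdot C$ claims on each such component $C$.
\item A nodal, tacnodal or triple vertex makes one claim on each branch of $R$.
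\item A simple vertex makes one claim. If $R$ has branches of multiplicity one, the claim is on one of them having maximal intersection with $Q$. Otherwise $R$ is $3\mu$ times a single branch, and the claim is on that branch.
\end{itemize}
By \eqref{dC}, a component $C$ carries at most $2-d_C$ claims. Lemma~\ref{vertices} also gives the following.
\begin{quote}
$(*)$ If $\mu_C=1$, each claim on $C$ accounts for at least $2$ in $(W-C)\cdot C$. If moreover $C$ is smooth, each claim which is not tacnodal accounts for at least $3$.
\end{quote}
For a simple vertex, this uses the maximality in our choice. A transversal branch with local contribution $2$ would leave one other branch, of multiplicity one and tangent to $Q$.

\medskip\noindent\emph{Step 2. What a component can pay.}
Let $C$ be of type I and not a line.

Suppose first that $d_C=1$, so $k_C\geq2$. Its charge is at least $[1,1]\geq0$, and it carries at most one claim. This claim does not come from a $\Gamma$-block, by Lemma~\ref{lines}. If it is made at a vertex where $C$ is smooth, then $C$ is a smooth rational curve whose local intersection with the rest of $W$ is $k_C-1+\mu_C(k_C+2)>4\mu_C$. Since $C$ is unibranch at the vertex, Lemma~\ref{vertices} leaves only a simple vertex with $\mu=1$. We let $C$ pay $[1,1]$ to it.

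If $d_C\leq0$, call $C$ a \emph{donor} and put $s_C=-d_C$. A donor carries at most $s_C+2$ claims, and its charge is
\begin{equation}\label{donor}
\mu_C\big(k_Cb+s_C(a+b)\big).
\end{equation}
Put $\sigma=[-\frac13,\frac23]=(a+2b)/3$, so that $b/2\leq\sigma\leq b$. By \eqref{donor}, a donor can pay $\mu_C\sigma$ to each claim, unless $k_C=1$, $s_C=0$ and there are two claims. In that case we call $C$ \emph{overloaded}. It can still pay $\mu_Cb/2$ to each claim.

\smallskip
\emph{An overloaded curve either has $\mu_C\geq3$, or is a $(-3)$-curve with $\mu_C=1$ and two tacnodal claims.}

\smallskip
Indeed, if $\mu_C=1$, then $(W-C)\cdot C=1-C^2\leq4$, and $(*)$ applies. Suppose $\mu_C=2$. The claims then come from $\Gamma$-blocks or nodal vertices, and they exhaust the terms of \eqref{dC}. So $C$ is a $(-3)$-curve and $(W-2C)\cdot C\leq3+3$. But this number is $W\cdot C+6=7$.

\medskip\noindent\emph{Step 3. Case (b).}
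Take $a=1$ and $b=4$, so $\sigma=3$. After the payments of Step 2, all vertex blocks have non-negative charge:
\begin{itemize}
\item a simple vertex has charge $-\mu$ and receives at least $2\mu$;
\item a nodal or tacnodal vertex has charge $-2$ and receives at least $2$;
\item a triple vertex has charge $-3$ and receives $3$.
\end{itemize}
A $\Gamma$-block already has positive charge, since $N-3s\leq4k+6<12k$ by \eqref{N}. Hence $y\leq4w$.

The Hodge index theorem gives $x\leq y^2/w$, so $x\leq4y$ and $x\leq16w$. With \eqref{NR} and (b) we obtain the contradiction
\[
K^2\geq\tfrac{25}{16}x\geq\tfrac{25}{16}L^2\geq\tfrac{25}{16}\cdot\tfrac9{14}K^2=\tfrac{225}{224}K^2.
\]
From now on we assume (a) or (c).

\medskip\noindent\emph{Step 4. The inequality to be contradicted.}
For a line $C$, set $\epsilon_C=1/2$ if its vertex is nodal, $\epsilon_C=1$ if its vertex is tacnodal or triple, and $\epsilon_C=1/3$ otherwise. The class $\overline M=M+\sum\epsilon_CC$ is orthogonal to all lines. Hence $\overline M{}^2=x+\sum\epsilon_C$ and $\overline M\cdot W=y$.

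If there is no block of type $(1,1)$, put $\rho=y/w$. Then $\overline M-\rho W$ is orthogonal to $W$. If there is such a block, put $\rho=3$. Then $F=3\Gamma+B$ has $F^2=0$, $\overline M\cdot F=9$ and $W\cdot F=3$, so $\overline M-\rho W$ is orthogonal to $F$. In both cases $(\overline M-\rho W)^2\leq0$, that is,
\[
x+\sum\epsilon_C\leq2\rho y-\rho^2w.
\]
On the other hand, \eqref{NR} and Lemma~\ref{typeII} give $3x-2y-w>6\deg Z+4\sum\nu_\Gamma$. With $a=6\rho-2$ and $b=3\rho^2+1$, the two inequalities combine into
\begin{equation}\label{negative}
[y,w]+6\deg Z+4\sum\nu_\Gamma+3\sum\epsilon_C<0.
\end{equation}
When $\rho=y/w$, this gives $(3\rho+1)(\rho-1)>0$. So in all cases $\rho>1$ and $b\geq a\geq4$.

We distribute the last three terms of \eqref{negative} among the blocks as a \emph{bonus} $G$, using $6$ for each vertex, since vertices lie in $Z$. Simple, nodal, tacnodal and triple vertices get $G=7$, $9$, $12$ and $15$ respectively. A $\Gamma$-block gets $G=4\nu+N$.

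We shall make the total of every block non-negative, contradicting \eqref{negative}. The test is a discriminant computation in $\rho$: for $w'>0$,
\begin{equation}\label{test}
3y'^2\leq w'(w'+2y'+G)\quad\Longrightarrow\quad[y',w']+G\geq0.
\end{equation}

\medskip\noindent\emph{Step 5. What a block needs.}
Consider first a $\Gamma$-block with $s\geq1$ or $\nu\leq k$, and write its charge as $[y',w']$. By \eqref{N}, $3y'\leq4w'$ and $y'-w'\leq\nu$. If $y'\leq w'$, the charge is non-negative. Otherwise $3y'(y'-w')\leq4\nu w'$, and \eqref{test} applies because $G\geq4\nu+y'$. These blocks need nothing. All other $\Gamma$-blocks have a type $(k,u)$.

Call a block \emph{light} if its total becomes non-negative when each of its claims on a donor $C$ receives $\mu_Cb/2$.

A simple vertex with $\mu\geq2$ is light, because $3\mu b/2\geq a\mu$. A simple vertex with $\mu=1$ and a nodal vertex are light, by \eqref{test} for $(y',w',G)=(1,\frac12,7)$ and $(2,1,9)$. The payment $[1,1]$ of Step 2 also suffices, by \eqref{test} for $(2,1,7)$.

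A block of type $(k,u)$ has $N=4k+6-u$. After these payments its total is $[N,3k+u/2]+4k+8+N$, which increases with $u$. The hypothesis of \eqref{test} reads
\[
9k^2-66k-108+26ku+49u-\tfrac{17}4u^2\geq0.
\]
It holds for $u=0$, $k\geq9$; for $u=1$, $k\geq6$; for $u=2$, $k\geq3$; and for $u=3$. These types are light, and by monotonicity so are all types with $u\geq3$.

Call \emph{medium} the tacnodal vertices and the types $(1,2)$ and $(2,2)$. For them, $\mu_C\sigma$ per claim suffices. This is \eqref{test} for
\[
(y',w',G)=(\tfrac53,\tfrac23,12),\qquad(\tfrac{22}3,\tfrac{13}3,20),\qquad(\tfrac{34}3,\tfrac{22}3,28).
\]

Call \emph{heavy} the triple vertices and the type $(1,1)$. Each makes a single claim, on a curve of multiplicity one, and either $3b/2$ or $a+b$ suffices. For a triple vertex this is \eqref{test} for $(3,\frac32,15)$ and $(2,1,15)$. For type $(1,1)$ we have $\rho=3$, so $a=16$ and $b=28$. The block then has $[9,3]+21=-39$, while $3b/2=42$ and $a+b=44$. A triple vertex is also satisfied by $b+6$, by \eqref{test} for $(3,1,21)$.

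The types not yet treated are those in (i) of the next lemma. It is the only place where (a) or (c) is used.

\begin{lem}\label{forbidden}
Under (a) or (c), none of the following occurs:
\begin{enumerate}
\item[(i)] a block of type $(k,0)$ with $k\leq8$, or of type $(k,1)$ with $2\leq k\leq5$;
\item[(ii)] a donor $C$ with $k_C\leq2$ claimed by a block of type $(1,1)$;
\item[(iii)] a donor $C$ with $k_C\leq2$ claimed by a triple vertex and by a second block which is medium or a triple vertex;
\item[(iv)] a $(-3)$-curve $C$ claimed by two tacnodal vertices;
\item[(v)] two intersecting $(-3)$-curves $C,C'$, each claimed by a triple vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Each configuration contains at least five $(-3)$-curves, which settles (c). For (a), we exhibit a divisor $P$ with $P^2>0$ and use $K^2\leq(K\cdot P)^2/P^2$. Let $Q,Q'$ be the vertex blocks involved, $Q$ being triple in (iii). Let $F=3\Gamma+B$, so that $F^2=3(k-u)$ and $K\cdot F=7k+6-u$.
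\[
\begin{array}{l|l|c|c}
 & P & P^2\geq & K\cdot P\leq\\ \hline
\text{(i)} & F & 3(k-u) & 7k+6-u\\
\text{(ii)} & F+C & 2 & 14\\
\text{(iii), two vertices} & Q+Q'+C & 1 & 8\\
\text{(iii), a $\Gamma$-block} & F+2(Q+C) & 5 & 28\\
\text{(iv)} & Q+Q'+C & 1 & 5\\
\text{(v)} & Q+C+Q'+C' & 2 & 8
\end{array}
\]
The largest bound is $62^2/24<161$, attained in (i) for $(k,u)=(8,0)$.
\end{proof}

\noindent\emph{Step 6. The payments.}
It remains to check that every donor $C$ can meet its claims.

\smallskip\noindent\emph{First case: $k_C\geq3$.} By \eqref{donor}, each claim can be given $\mu_C\cdot3b/2$ or $\mu_C(a+b)$. This suffices for every block.

\smallskip\noindent\emph{Second case: $k_C\leq2$, and no triple vertex claims $C$.} By (ii) there is no heavy claim. If $C$ is not overloaded, it pays $\mu_C\sigma$ to each claim. If it is overloaded, then $\mu_C\geq3$ by Step 2 and (iv). Its claims then come from simple vertices or from types with $u\geq3$, and these are light.

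\smallskip\noindent\emph{Third case: $k_C\leq2$, and a triple vertex claims $C$.} Then $\mu_C=1$, and all other claims are light by (ii) and (iii).

If $s_C\geq1$, pay $a+b$ to the triple vertex. The remainder $k_Cb+(s_C-1)(a+b)$ is at least $(s_C+1)b/2$, which covers the other claims. If $s_C=0$ and $k_C=2$, pay $3b/2$ to the triple vertex and $b/2$ to the other claim, if there is one.

Finally, let $s_C=0$ and $k_C=1$. Then $3\leq(W-C)\cdot C=1-C^2\leq4$. So $C$ is a $(-3)$-curve, and by $(*)$ it has no other claim. Away from the vertex it meets exactly one further component $C'$, transversally, and $\mu_{C'}=1$. Thus $C'$ is of type I. The point $C\cap C'$ lies in $Z$ by Lemma~\ref{typeI}, and it is not a vertex by Lemma~\ref{vertices}. It contributes a so far unused $6$ to \eqref{negative}, and by (v) no other donor asks for it. The triple vertex receives $b+6$.

\smallskip
All blocks now have non-negative total, and all remaining charges are non-negative. This contradicts \eqref{negative}.
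\end{proof}

\section{Twisted classes of degree $m\geq2$}

We prove Theorem~\ref{higher}. Let $\pi:X\to\overline X$ be the map to the canonical model, and let $r$ be the number of $(-2)$-curves. By \cite[\S1]{BW}, $\pi_*\Theta_X=\Theta_{\overline X}$ and $R^1\pi_*\Theta_X$ has length $r$. The Leray sequence gives
\[
h^1(\Theta_X(-mK))\leq h^1(\Theta_{\overline X}(-mK))+r.
\]
The $r$ classes of \S2 are independent. So it suffices to show that $H^1(\Theta_{\overline X}(-mK))=0$.

We work on the smooth orbifold $\mathcal X$ with coarse space $\overline X$ and isolated orbifold points, where this group is $H^1(\Theta_{\mathcal X}(-mK))$. We use the following standard facts.
\begin{itemize}
\item $K$ is ample and has integral degree on every curve, and $c_2(\mathcal X)\leq c_2(X)$.
\item $\Omega_{\mathcal X}$ is $K$-semistable \cite{En}.
\item A semistable sheaf of rank $n$ on $\mathcal X$ satisfies Bogomolov's inequality $2\operatorname{ch}_2\leq c_1^2/n$ \cite{Ka}.
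\end{itemize}
Lemma~\ref{typeII} and formula \eqref{dC} hold on $\mathcal X$ with the same proofs. In \eqref{dC}, $2-2g(\widetilde C)$ becomes the orbifold Euler characteristic $\chi(\widetilde C)$, and a point of order $q$ has degree $1/q$.

\begin{lem}\label{noL}
For $m\geq2$, the situation \eqref{ext}--\eqref{setup} does not occur on $\mathcal X$.
\end{lem}

\begin{proof}
We claim that $d_C\leq1$ for every component of $W$. Suppose $d_C>1$. Then $C$ is of type I and $\chi(\widetilde C)>1$. So $\widetilde C$ is rational with at most one orbifold point, of order $q\geq1$, and $\chi(\widetilde C)=1+1/q$. A non-zero effective divisor on $\widetilde C$ has degree at least $1/q$, so \eqref{dC} forces $n_C=A\cdot C=0$. Hence $C$ is smooth, it meets no other component, and $C^2=-k_C-\chi(\widetilde C)<0$. This contradicts $W\cdot C=mk_C-d_C\geq0$.

It follows that $(W-M)\cdot C=mk_C-2d_C\geq0$ for all components, and that $W$ is nef. So $W^2\geq M\cdot W>0$. The Hodge index theorem gives $M\cdot W\geq M^2$. Therefore $D^2\geq4M^2\geq4L^2$, contrary to \eqref{setup}.
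\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Suppose that there is a non-split extension \eqref{ext} on $\mathcal X$. Let $\lambda_1\geq\lambda_2\geq\lambda_3$ be the Harder-Narasimhan slopes of $\Tt$, repeated according to rank and divided by $K^2$. Their sum is $1-m$, and $\lambda_1\leq1/2$ because $\Omega_{\mathcal X}$ is semistable.

If $\lambda_3<-m/2$, then $\lambda_2>(1-m)/2>\lambda_3$. The last factor thus has the form $\Jj_Z(-L)$ with $L\cdot K>0$. The map $\Oo(-D)\to\Jj_Z(-L)$ is non-zero, because $\Omega_{\mathcal X}$ has no quotient of negative slope. Its divisor $E$ is non-zero, because the extension does not split. Lemma~\ref{noL} gives $L^2\leq m^2K^2/4$.

Apply Bogomolov's inequality and the Hodge index theorem to the factors. In all cases we get
\begin{equation}\label{HN}
m^2+1-\frac{2c_2(\mathcal X)}{K^2}=\frac{2\operatorname{ch}_2(\Tt)}{K^2}\leq\lambda_1^2+\lambda_2^2+\min\Big(\lambda_3^2,\frac{m^2}4\Big).
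\end{equation}
If $\lambda_3\geq-m/2$, convexity shows that the right side is largest for the slopes $(\frac12,\frac{1-m}2,-\frac m2)$. If $\lambda_3<-m/2$, then $\lambda_1+\lambda_2-\frac12$ lies in $(\frac{1-m}2,\frac12]$, so
\[
\lambda_1^2+\lambda_2^2\leq\tfrac14+(\lambda_1+\lambda_2-\tfrac12)^2\leq\tfrac14+\tfrac14(m-1)^2.
\]
Either way, the right side of \eqref{HN} is at most $(m^2-m+1)/2$. Hence $c_2(X)/K^2\geq(m^2+m+1)/4$, which proves the first assertion.

Noether's inequality \cite{BHPV} gives $c_2/K^2\leq23$ if $K^2\geq2$, and $c_2\leq35$ if $K^2=1$. This settles all $m\geq11$, except for $m=11$ with $K^2=1$.

In that case degrees are integers. If $\lambda_1>0$, the first factor has rank $2$ and degree $1$. Then $\lambda_3=-11$ and $K\cdot E=0$, which is impossible. So $\lambda_1\leq0$. The same convexity argument bounds the right side of \eqref{HN} by its value $101/2$ at $(0,-\frac92,-\frac{11}2)$. This gives $c_2>35$, a contradiction.

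Finally, let $X$ be a general hypersurface of degree $10$ in $\PP=\PP(1,1,2,5)$. It is smooth, avoids the singular points of $\PP$, and has $\Oo_X(K)=\Oo_X(1)$. The Euler sequence gives $H^0(\Theta_{\PP}|_X(-10))=0$. The normal sequence therefore embeds $H^0(\Oo_X)$ in $H^1(\Theta_X(-10K))$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Bog} F.~A.~Bogomolov, Unstable vector bundles and curves on surfaces, \emph{Proc. ICM} (Helsinki, 1978), 517--524.
\bibitem{Br} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.
\bibitem{BW} D.~Burns, J.~Wahl, Local contributions to global deformations of surfaces, \emph{Invent. Math.} 26 (1974), 67--88.
\bibitem{CS} C.~Camacho, P.~Sad, Invariant varieties through singularities of holomorphic vector fields, \emph{Ann. of Math.} 115 (1982), 579--595.
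\bibitem{En} I.~Enoki, Stability and negativity for tangent sheaves of minimal K\"ahler spaces, \emph{Lecture Notes in Math.} 1339, Springer, 1988, 118--126.
\bibitem{Ka} Y.~Kawamata, Abundance theorem for minimal threefolds, \emph{Invent. Math.} 108 (1992), 229--246.
\bibitem{Mi1} Y.~Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants, \emph{Math. Ann.} 268 (1984), 159--171.
\bibitem{Mi2} Y.~Miyaoka, Deformations of a morphism along a foliation and applications, \emph{Proc. Sympos. Pure Math.} 46, Part 1 (1987), 245--268.
\bibitem{NR} D.~Naie, I.~Reider, Twisted Kodaira-Spencer classes and the geometry of surfaces of general type, \emph{J. Algebraic Geom.} 23 (2014), 165--200; arXiv:1109.1189.
\bibitem{R} I.~Reider, Geography and the number of moduli of surfaces of general type, \emph{Asian J. Math.} 9 (2005), 407--448.
\bibitem{Sun} H.~Sun, Tilt-stability, vanishing theorems and Bogomolov-Gieseker type inequalities, arXiv:1609.03245.
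\end{thebibliography}
\end{document}
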